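# Optimal rates of estimation for Lévy-driven state space models sampled at low frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the autoregressive coefficients of a Lévy-driven MCARMA$(p,q)$ process can be estimated from $n$ observations with fixed distance $\Delta$. The optimal rate is $n^{1/\kappa+o(1)}$ with $\kappa=\min\{\alpha,pa\Delta\}$. Here $\alpha\in(0,2]$ is the tail index of the Lévy process, set to $2$ for finite variance, and $a\in[0,\infty]$ counts its small jumps on a logarithmic scale. The lower bound holds for every parameter of a general state space model, even if the law of the Lévy process is known. The upper bound is attained by one estimator that uses no knowledge of this law. In particular, the rate of the Whittle estimator is optimal for normal inverse Gaussian noise, but polynomially suboptimal for gamma noise if $\Delta$ is small. For stable noise, where the Whittle estimator is in general inconsistent, the optimal rate is exactly $n^{1/\alpha}$. For univariate processes we exclude the range $1\le pa\Delta<\alpha$, and we show that the formula can fail there.

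## 1 Introduction

Continuous-time linear state space models are a standard tool in finance, signal processing and econometrics. Given a $d$-dimensional Lévy process $L$ and matrices $A\in\mathbb R^{N\times N}$, $B\in\mathbb R^{N\times d}$, $C\in\mathbb R^{m\times N}$, such a model is
$$dX(t)=AX(t)\,dt+B\,dL(t),\qquad Y(t)=CX(t).\tag{1}$$
The multivariate continuous-time ARMA (MCARMA) processes of Marquardt and Stelzer (2007) are of this form. The data are the values $Y(\Delta),\dots,Y(n\Delta)$ of the stationary output, with $\Delta>0$ fixed.

The standard estimators use second-order properties. Schlemm and Stelzer (2012) proved that the quasi maximum likelihood estimator is asymptotically normal at rate $\sqrt n$. Fasen-Hartmann and Mayer (2020a) proved this for the Whittle estimator, and Bosserhoff et al. (2026) treat renewal sampling. These results do not say whether $\sqrt n$ is the best rate. The question is delicate because the sampled output is not Markovian and its likelihood is not available.

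There are two reasons to expect faster rates. The first is heavy tails. For $\alpha$-stable ARMA processes the Whittle estimator has rate $n^{1/\alpha}$ up to a logarithm (Mikosch et al. 1995). Fasen-Hartmann and Mayer (2020b) sought the same for stable CARMA processes, but found that the Whittle estimator is in general inconsistent. Ljungdahl and Podolskij (2020) obtain the rate $\sqrt n$ for certain stable CARMA$(2,1)$ models and leave its optimality open.

The second reason is a shortage of small jumps. For the gamma-driven Ornstein–Uhlenbeck process, the estimator of Davis and McCormick (1989) can converge faster than $\sqrt n$ (Brockwell et al. 2007). It relies on positivity and on independent innovations. Sampled CARMA processes of higher order in general have no such innovations; see Brockwell et al. (2011) for their estimation. Likelihood theory at a fixed sampling distance exists for fully observed Lévy-driven equations under regularity conditions on the Lévy measure (Ivanenko and Kulik 2013). We know of no earlier lower bound for the partially observed model (1) with general jump noise.

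In this paper we find the optimal rate for the autoregressive coefficients. Let $\nu$ be the Lévy measure and put
$$a=\lim_{\varepsilon\downarrow0}\frac{\nu(|x|>\varepsilon)}{\log(1/\varepsilon)},$$
with $a=\infty$ if $L$ has a Brownian part. Under non-degeneracy conditions, the optimal rate for an MCARMA process of autoregressive order $p$ is
$$n^{1/\kappa+o(1)},\qquad \kappa=\min\{\alpha,\ pa\Delta\}.$$
If $pa\Delta>\alpha$, we obtain the exact order. The term $pa\Delta$ has a simple meaning. With probability about $\varepsilon^{pa\Delta}$, there is no jump larger than $\varepsilon$ in $p$ consecutive sampling intervals. Then $p+1$ consecutive observations satisfy the autoregressive recursion up to an error of about $\varepsilon$. Our lower bound shows that shorter quiet periods do not help, and that the fine structure of $\nu$ does not help either.

For the lower bound we move jump times so that a change of the parameter leaves all observations unchanged. Integration by parts in jump times goes back to Carlen and Pardoux (1990). Logarithmic conditions on the small jumps appear in the work of Kallenberg (1981) and Bodnarchuk and Kulik (2008) on smooth densities. The new point is that one active interval in every $p$ suffices to control the whole sample.

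The upper bound uses a very low quantile in the least median of squares method of Rousseeuw (1984). Its pilot estimator is either an extended Yule–Walker estimator or a regression on the largest observations. That large regressors and singular densities accelerate estimation is classical for independent errors (Davis et al. 1992; Ibragimov and Has'minskii 1981). Here the errors are dependent, and they are not independent of the regressors.

Section 2 contains the assumptions and Section 3 the lower bound. In Section 4 we construct the estimator and state the main result, Theorem 3. Examples, including the univariate exception, follow in Section 5. The proofs are in Section 6, and three auxiliary lemmas are in Section 7.

### Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $M^+$ for the Moore–Penrose inverse and $(M_1;\dots;M_k)$ for vertical stacking. A pair $(A,B)$ is controllable if no $w\neq0$ satisfies $w^\top A^jB=0$ for all $j\ge0$. We put $\bar\nu(r)=\nu(|x|>r)$ and $d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|$. The positive constants $\mathfrak c,\mathfrak C$ may change from line to line and do not depend on $n$ or on the parameter. Statements with $O_P$, $o_P$ or "with high probability" (probability tending to one) are uniform in the parameter.

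## 2 Preliminaries

Let $L$ be a two-sided Lévy process with Gaussian covariance matrix $\Sigma$ and Lévy measure $\nu$. It need not be centered. The matrices $A,B,C$ depend on a parameter $\vartheta\in\Theta$, which we usually suppress. The law of $L$ does not depend on $\vartheta$; an unknown scale matrix can be absorbed in $B$.

The samples $X_k=X(k\Delta)$ and $Y_k=Y(k\Delta)$ of the stationary solution satisfy
$$X_k=FX_{k-1}+Z_k,\qquad Y_k=CX_k,\qquad F=e^{A\Delta},\qquad Z_k=\int_{(k-1)\Delta}^{k\Delta}e^{A(k\Delta-t)}B\,dL(t).$$
The $Z_k$ are i.i.d. We denote the law of $(Y_1,\dots,Y_n)$ by $P^n_\vartheta$. Let $\sigma_r$ be the law of $x/|x|$ under the normalized restriction of $\nu$ to $\{|x|>r\}$.

**Assumption A.** For some $p\in\mathbb N$ and all $\vartheta\in\Theta$:

- (A1) $\Theta$ is a compact subset of a Euclidean space, and $A,B,C$ are continuously differentiable on a neighborhood of it. The eigenvalues of $A$ have negative real parts.
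- (A2) The matrix $\mathcal O=(C;CF;\dots;CF^{p-1})$ has rank $pm$.
- (A3) Either $\mathbb E|L(1)|^2<\infty$, and we put $\alpha=2$ and $b_n=\sqrt n$. Or $\bar\nu$ is regularly varying at infinity with index $-\alpha$, $\alpha\in(0,2)$, and we choose $b_n$ with $n\bar\nu(b_n)\to1$.
- (A4) Either $(A,B\Sigma)$ is controllable, and we put $a=\infty$. Or $\Sigma=0$, $\nu\ne0$, and $a=\lim_{\varepsilon\downarrow0}\bar\nu(\varepsilon)/\log(1/\varepsilon)$ exists in $[0,\infty]$.
- (A5) Let $\sigma$ be a weak limit point of $\sigma_r$ as $r\to0$ (required only if $\Sigma=0$) or as $r\to\infty$ (required only if $\alpha<2$). Then $\sigma\{y:w^\top A^jBy=0\text{ for all }j\ge0\}=0$ for every $w\neq0$.

In both cases of (A3) we have $b_n=n^{1/\alpha+o(1)}$. Throughout,
$$\beta=pa\Delta,\qquad \kappa=\min\{\alpha,\beta\},\qquad 1/0=\infty .$$

**Remark 1.**

(a) If $C$ has rank $m$, then (A2) holds with $p=1$. For MCARMA processes, $p$ will be the autoregressive order.

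(b) Assumption (A5) says that a typical jump excites the whole state. It follows from the controllability of $(A,B)$ if $d=1$, or if the limit points $\sigma$ give no mass to proper subspaces. If $L$ has independent components, it suffices that $(A,Be_j)$ is controllable for each $j$.

(c) We assume neither symmetry nor a density of $\nu$.

## 3 The lower bound

The first theorem bounds the information in the sample about any parameter.

**Theorem 1.** *Let Assumption A hold and let $\vartheta_0$ be an interior point of $\Theta$.*

*(a) For every $\gamma\in(0,\kappa)$ there is a neighborhood of $\vartheta_0$ on which*
$$d_{TV}(P^n_\vartheta,P^n_{\vartheta'})^2\le\mathfrak C\,n\,|\vartheta-\vartheta'|^{\gamma}.$$

*(b) If $\beta>\alpha$, the factor $|\vartheta-\vartheta'|^\gamma$ can be replaced by $|\vartheta-\vartheta'|^2$ for $\alpha=2$, and by $\bar\nu(1/|\vartheta-\vartheta'|)$ for $\alpha<2$.*

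Suppose that $\vartheta$ and $\vartheta'$ differ by $2\delta$ in one coordinate. Any estimator of this coordinate makes an error of at least $\delta$ with probability at least $(1-d_{TV})/2$ under one of the two parameters. This gives the following consequence.

**Corollary 1.** *In the situation of Theorem 1, let $T_n$ be any estimator of a coordinate $\vartheta_i$. For every $t>1/\kappa$,*
$$\liminf_{n\to\infty}\sup_{\vartheta\in\Theta}\mathbb P_\vartheta(|T_n-\vartheta_i|\ge n^{-t})\ge\tfrac12 .$$
*If $\beta>\alpha$, then for every $\varepsilon>0$,*
$$\liminf_{n\to\infty}\sup_{\vartheta\in\Theta}\mathbb P_\vartheta(b_n|T_n-\vartheta_i|\ge\varepsilon)\ge\tfrac12-\mathfrak C\varepsilon^{\alpha/2}.$$

## 4 An adaptive estimator

For the upper bound we require in addition:

**Assumption B.** For all $\vartheta\in\Theta$:

- (B1) $N=pm$, so that $\mathcal O$ is invertible.
- (B2) If $\alpha=2$, then $(F,\Gamma C^\top)$ is controllable, where $\Gamma=\operatorname{Cov}(X_0)$.

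Condition (B2) is the usual second-order identifiability: the Hankel matrix of the autocovariances of $(Y_k)$ has rank $N$.

Put $W_k=(Y_{k-p};\dots;Y_{k-1})$ and $\Phi=CF^p\mathcal O^{-1}$. Expressing $Y_k$ and $W_k$ through $X_{k-p}$ gives, for any $\Psi=(\Psi_p,\dots,\Psi_1)\in\mathbb R^{m\times pm}$,
$$Y_k-\Psi W_k=\sum_{j=0}^{p-1}G_j(\Psi)Z_{k-j}+(\Phi-\Psi)\mathcal OX_{k-p},\tag{2}$$
where $G_j(\Psi)=(-\Psi_j,\dots,-\Psi_1,I_m,0,\dots,0)\,\mathcal O$. Hence $U_k=Y_k-\Phi W_k$ depends only on $Z_{k-p+1},\dots,Z_k$. We first estimate $\Phi$. All sums and order statistics in this section run over $k=p+N,\dots,n$.

### 4.1 The pilot estimator

Let $M_n=\max_{1\le k\le n}|Y_k|$ and $\widetilde W_k=(Y_{k-p};\dots;Y_{k-p-N+1})$. Write $\widehat{\operatorname{Cov}}$ for the centered sample covariance. If $M_n\le\sqrt n$, define
$$\widetilde\Phi_n=\widehat{\operatorname{Cov}}(Y,\widetilde W)\,\widehat{\operatorname{Cov}}(W,\widetilde W)^+ .$$
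If $M_n>\sqrt n$, let $\widetilde\Phi_n$ be the minimizer of smallest Frobenius norm of
$$\Psi\mapsto\sum_k|Y_{k-p}|^4\,|Y_k-\Psi W_k|^2 .$$
The weights are lagged by $p$ steps, which makes them independent of $U_k$. Finally, put $\varrho_n=\log n/\max\{\sqrt n,M_n\}$.

**Proposition 1.** *Let Assumptions A and B hold. Then $\|\widetilde\Phi_n-\Phi\|=O_P(1/b_n)$ and $\varrho_n=O_P(\log n/b_n)$. Moreover, $\|\widetilde\Phi_n-\Phi\|\le\varrho_n$ with high probability.*

### 4.2 The least quantile estimator

For $u\in\mathbb R^m$, let $Q_n(\Psi,u)$ be the $\lceil(\log n)^3\rceil$-th smallest of the numbers $|Y_k-\Psi W_k-u|$. Let $(\widehat\Phi_n,\widehat u_n)$ be a measurable minimizer of $Q_n$ subject to $\|\Psi-\widetilde\Phi_n\|\le\varrho_n$. It depends only on the data and on $p$.

**Theorem 2.** *Let Assumptions A and B hold. Then $\|\widehat\Phi_n-\Phi\|=O_P(\log n/b_n)$. If $\beta<m$, then also $\|\widehat\Phi_n-\Phi\|=o_P(n^{-t})$ for every $t<1/\beta$.*

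### 4.3 The optimal rate for MCARMA processes

Let $P=(P_p,\dots,P_1)$ with $P_j\in\mathbb R^{m\times m}$. Let $A$ be the block companion matrix with last block row $-P$, let $C=(I_m,0,\dots,0)$, and take $\vartheta=(P,B)$. Then $Y$ is an MCARMA process with autoregressive polynomial $I_mz^p+P_1z^{p-1}+\dots+P_p$, and $B$ determines the moving average polynomial.

To exclude aliasing, we assume as usual that the eigenvalues of $A$ satisfy $|\Im\lambda|<\pi/\Delta$. Then (A2) is automatic for $m=1$. For $m\ge2$ and given $P$, it can fail only for a discrete set of $\Delta$, because $\det\mathcal O$ is analytic in $\Delta$ and non-zero for small $\Delta>0$.

The matrix $\mathcal OF\mathcal O^{-1}$ is the block companion matrix with last block row $\Phi$. Its principal logarithm, divided by $\Delta$, is $\bar A=\mathcal OA\mathcal O^{-1}$. Since $C\mathcal O^{-1}=C$,
$$P=-C\bar A^{p}\,(C;C\bar A;\dots;C\bar A^{p-1})^{-1}=:g(\Phi).$$
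The map $g$ is analytic on a neighborhood of the compact set $\Phi(\Theta)$. We extend it by zero and put $\widehat P_n=g(\widehat\Phi_n)$. Corollary 1, Proposition 1 and Theorem 2 now combine to give the main result.

**Theorem 3.** *Consider this MCARMA model. Let $\Theta$ have an interior point and let Assumptions A and B hold. Suppose that $m\ge2$, or that $m=1$ and $\beta\notin[1,\alpha)$.*

*(a) For every $t<1/\kappa$,*
$$\lim_{n\to\infty}\sup_{\vartheta\in\Theta}\mathbb P_\vartheta(\|\widehat P_n-P\|\ge n^{-t})=0 .$$

*(b) For every $t>1/\kappa$ and every estimator $T_n$, which may depend on the law of $L$,*
$$\liminf_{n\to\infty}\sup_{\vartheta\in\Theta}\mathbb P_\vartheta(\|T_n-P\|\ge n^{-t})\ge\tfrac12 .$$

*(c) If $\beta>\alpha$, the minimax rate is exactly $b_n$, and $g(\widetilde\Phi_n)$ attains it.*

For (a), note that the hypothesis implies $\beta\ge\alpha$ or $\beta<m$.

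## 5 Examples

Under the hypotheses of Theorem 3 we obtain the following rates.

| Driving process | $a$ | Optimal rate for $P$ |
|---|---|---|
| Brownian motion, normal inverse Gaussian | $\infty$ | $\sqrt n$ |
| $\alpha$-stable, any skewness | $\infty$ | $n^{1/\alpha}$ |
| gamma, Lévy density $ax^{-1}e^{-\lambda x}$ | $a$ | $n^{1/\min\{2,pa\Delta\}+o(1)}$ |
| variance gamma, Lévy density $\frac a2\lvert x\rvert^{-1}e^{-\lambda_\pm\lvert x\rvert}$ | $a$ | $n^{1/\min\{2,pa\Delta\}+o(1)}$ |
| compound Poisson | $0$ | faster than every power of $n$ |

Corollary 1 does not need Assumption B. For finite variance and $pa\Delta>2$ it shows that no parameter of (1) can be estimated faster than $\sqrt n$. In this regime the Whittle estimator is therefore rate optimal whenever the central limit theorem of Fasen-Hartmann and Mayer (2020a) applies. This covers Brownian and normal inverse Gaussian noise, the two cases they simulate. If $pa\Delta<\min\{2,m\}$, its rate for $P$ is beaten by a power of $n$.

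**Remark 2.** The exception for $m=1$ cannot be removed. Let $p=\Delta=1$, $dY=-\vartheta Y\,dt+dL$ and $3/2<a<2$. For a gamma process the rate $n^{1/a}$ is attained (Brockwell et al. 2007). For the variance gamma process with $\lambda_\pm=1$, which has the same $a$ and $\alpha$, the rate $\sqrt n$ cannot be improved.

To see this, fix $\lambda>\max_\Theta e^\vartheta$ and write the Lévy density of $Z_k$ as
$$\frac a{2|x|}\int_0^1\exp(-|x|e^{\vartheta u})\,du=\frac a{2|x|}e^{-\lambda|x|}+h_\vartheta(x).$$
Thus $Z_k$ is the sum of a variance gamma variable, whose law is free of $\vartheta$, and an independent compound Poisson variable.

The first summand has a density proportional to $|x|^{(a-1)/2}K_{(a-1)/2}(\lambda|x|)$, with $K$ the modified Bessel function. This density is bounded. Its logarithmic derivative is bounded at infinity and is $O(|x|^{a-2})$ at zero, so its Fisher information for location is finite. For the second summand, $h_\vartheta$ is bounded, decays exponentially and satisfies $|\partial_\vartheta h_\vartheta|\le\mathfrak C(1+|x|)h_\vartheta$. Hence the Fisher information is $O(n)$, even if the compound Poisson jumps and $(L(t))_{t\le0}$ are observed too.

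We do not determine the rate for $m=1$ and $1\le pa\Delta<\alpha$. There our results place its exponent between $1/\alpha$ and $1/(pa\Delta)$. For the moving average coefficients we prove only the lower bound.

## 6 Proofs

Rescaling time replaces $A$ by $\Delta A$ and $a$ by $a\Delta$. We therefore assume $\Delta=1$, so that $\beta=pa$. By (A1) there is $\rho\in(0,1)$ with $\|F^j\|+\|\nabla_\vartheta F^j\|\le\mathfrak C\rho^j$ on $\Theta$. Define the parameter-free variables
$$\Lambda_k=1+\sup_{k-1\le t\le k}|L(t)-L(k-1)|,\qquad \Xi_k=\sum_{j\ge0}\rho^j\Lambda_{k-j}.$$
By Lemma 1, they dominate $Z_k$, $X_k$ and their derivatives in $\vartheta$. Note that $\Xi_k\le\rho^{-j}\,\Xi_{k+j}$.

### 6.1 Proofs of Section 3

*Proof of Theorem 1.* We may assume $a>0$. In Steps 1–5 let $\Sigma=0$. Choose $c<a$ with $pc>\gamma$ for (a), and with $pc>\alpha$ for (b). Choose $\eta>0$ with $(1-2\eta)a>c$, and take $\tau$ from Lemma 2.

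**Step 1: Jumps that can be moved.** Let $f(v)=\cos^2(\pi v/2)$ on $[-1,1]$. This probability density vanishes at $\pm1$ and satisfies $\int f'^2/f<\infty$. Let $0<h<\eta/2$.

Independent shifts in time preserve a Poisson process with intensity $dt\,\nu(dx)$. We may therefore realize the jumps of norm at most one as $(t_i+hV_i,x_i)$. Here the points $(t_i,x_i)$ form such a Poisson process on $\{|x|\le1\}$, and the marks $V_i$ are independent with density $f$.

For a point with $t_i\in[k-1+h,k-h]$, put
$$v_i=Ae^{A(k-t_i)}Bx_i/|x_i|,\qquad\text{evaluated at }\vartheta_0 .$$
These vectors are bounded by a constant $\mathfrak C_0$. We call $N$ such points a *frame* in the $k$-th interval if their vectors have a determinant of modulus at least $(\tau/2)^N$. Let $r_k$ be the largest value of $\min_i|x_i|$ over all frames in this interval. The $r_k$ are i.i.d. and at most one.

Let $\mathcal W$ be a finite $\tau/(2\mathfrak C_0)$-net of the unit sphere. Suppose that for each $w\in\mathcal W$ there is a point with $|x_i|>\varepsilon$ and $|w^\top v_i|>\tau$. Then every unit vector $w$ satisfies $|w^\top v_i|>\tau/2$ for one of these points. Choosing points successively, with $w$ orthogonal to the vectors already chosen, produces a frame. Hence $r_k>\varepsilon$.

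For fixed $w$ and small $\varepsilon$, the number of suitable points is Poisson. By Lemma 2, its mean is at least $(1-\eta-2h)\bar\nu(\varepsilon)-\bar\nu(1)$. Consequently,
$$\mathbb P(r_k\le\varepsilon)\le\mathfrak C\varepsilon^{c},\qquad 0<\varepsilon\le1.\tag{3}$$

Now fix $h$ so small that $\{|\vartheta-\vartheta_0|\le h\}\subset\Theta$ and the following holds. For every frame, all values of its marks and all $|\vartheta-\vartheta_0|\le h$, the matrix $K$ with columns $Ae^{A(k-t_i-hV_i)}Bx_i/|x_i|$ satisfies $|\det K|\ge\frac12(\tau/2)^N$. Then $K^{-1}$ and its derivatives in the marks are bounded.

**Step 2: Conditioning.** For $j=1,\dots,n$ put $R_j=\max\{r_{j-p+1},\dots,r_j\}$ and select an index attaining this maximum. Let $\mathcal U$ be the set of selected indices. For $k\in\mathcal U$, select a frame attaining $r_k$, and let $\mathbf V_k\in[-1,1]^N$ be its marks. All selections are measurable functions of the unmarked points.

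Let $k^+$ be the successor of $k$ in $\mathcal U$, with $k^+=n+1$ for the last element. By construction,
$$\min\mathcal U\le1,\qquad k^+-k\le p .$$

Let $\mathcal S$ be generated by the unmarked points, the marks outside the selected frames, and the jumps larger than one. Given $\mathcal S$, the components of the $\mathbf V_k$ are i.i.d. with density $f$. For $k\notin\mathcal U$, $Z_k$ is $\mathcal S$-measurable. For $k\in\mathcal U$, $Z_k$ is a smooth function of $\mathbf V_k$ with Jacobian $J_k=-hK\operatorname{diag}(|x_i|)$. Therefore
$$\|J_k^{-1}\|+\|\nabla_{\mathbf V_k}J_k^{-1}\|\le\mathfrak C/r_k.\tag{4}$$

Let $\Xi^0_k$ be the value of $\Xi_k$ after the selected jumps are deleted. It is $\mathcal S$-measurable. Each interval loses at most $N$ jumps of norm at most one. Hence $\mathfrak c\,\Xi_k^0\le\Xi_k\le\mathfrak C\,\Xi_k^0$ for all values of the marks.

**Step 3: A change of jump times that fixes the observations.** Let the parameter move at unit speed along the segment from $\vartheta$ to $\vartheta'$. Denote the position by $s\in[0,\delta]$, where $\delta=|\vartheta-\vartheta'|$. A dot denotes $\partial_s$ with the marks held fixed. We construct vectors $\zeta_k\in\mathbb R^N$ such that the operator
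$$\mathcal D=\partial_s+\sum_{k\in\mathcal U}\zeta_k^\top\nabla_{\mathbf V_k}$$
annihilates $Y_1,\dots,Y_n$. With $E_k=\dot FX_{k-1}+\dot Z_k$, the state recursion gives
$$\mathcal DX_k=F\,\mathcal DX_{k-1}+E_k+\mathbf 1_{\{k\in\mathcal U\}}J_k\zeta_k .$$
For $k\in\mathcal U$, put
$$g_{k,j}=\dot CX_{k+j}+C\sum_{i=1}^jF^{j-i}E_{k+i}\qquad(0\le j<k^+-k),$$
and $g_{k,j}=0$ for $k^+-k\le j<p$. Define
$$D_k=-\mathcal O^+(g_{k,0};\dots;g_{k,p-1}).$$
By (A2), $CF^jD_k=-g_{k,j}$ for all $j<p$. Now set recursively
$$\zeta_k=J_k^{-1}\,(D_k-F\,\mathcal DX_{k-1}-E_k).\tag{5}$$
Then $\mathcal DX_k=D_k$, and for $0\le j<k^+-k$,
$$\mathcal DX_{k+j}=F^jD_k+\sum_{i=1}^jF^{j-i}E_{k+i}.\tag{6}$$
It follows that $\mathcal DY_{k+j}=CF^jD_k+g_{k,j}=0$. These indices cover $1,\dots,n$.

The vector $D_k$ involves only times before $k^+$. Hence, given $\mathcal S$, $\zeta_k$ depends only on the $\mathbf V_l$ with $l\le k$. In (5), $\mathcal DX_{k-1}$ equals $\dot X_{k-1}$ for the first $k\in\mathcal U$. Otherwise it is given by (6) for the predecessor of $k$. By Lemma 1, the bracket in (5) is thus bounded by $\mathfrak C\Xi^0_{k+p}$, and its derivative in $\mathbf V_k$ is bounded by $\mathfrak C$. With (4) we obtain
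$$|\zeta_k|+\|\nabla_{\mathbf V_k}\zeta_k\|\le\mathfrak C\,\Xi^0_{k+p}/r_k.\tag{7}$$

**Step 4: Integration by parts.** Put
$$S_k=\sum_{i=1}^N\Big(\frac{\partial\zeta_{k,i}}{\partial V_{k,i}}+\zeta_{k,i}\frac{f'}{f}(V_{k,i})\Big).$$
Since $f(\pm1)=0$, we have $\mathbb E[S_k\mid\mathcal S,\mathbf V_l,\,l<k]=0$. The $S_k$ are therefore orthogonal given $\mathcal S$. Each $k\in\mathcal U$ satisfies $r_k=R_j$ for some $j$ with $j-p<k\le j$ at which it was selected. So (7) yields
$$\mathbb E\Big[\Big(\sum_{k\in\mathcal U}S_k\Big)^2\,\Big|\,\mathcal S\Big]\le\mathfrak C\sum_{j=1}^n\xi_j^2,\qquad \xi_j=\Xi_{j+p}/R_j .$$

Let $H=H(Y_1,\dots,Y_n)$ be a smooth function with $|H|\le1$. As $\mathcal DH=0$, integration by parts gives
$$\partial_s\mathbb E[H\mid\mathcal S]=-\mathbb E\Big[\sum_k\zeta_k^\top\nabla_{\mathbf V_k}H\,\Big|\,\mathcal S\Big]=\mathbb E\Big[H\sum_kS_k\,\Big|\,\mathcal S\Big].$$
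Thus $\mathbb E[H\mid\mathcal S]$ changes along the segment by at most $\min\{2,\mathfrak C\delta(\sum_j\xi_j^2)^{1/2}\}$. Take expectations and the supremum over $H$. Jensen's inequality and the subadditivity of $\min\{1,\cdot\}$ give
$$d_{TV}(P_\vartheta^n,P^n_{\vartheta'})^2\le\mathfrak C\,n\,\mathbb E\min\{1,\delta^2\xi_1^2\}.\tag{8}$$

**Step 5: Moments.** By (3), $\mathbb P(R_1\le\varepsilon)\le\mathfrak C\varepsilon^{pc}$. So $1/R_1$ has all moments of order less than $pc$. Write $\Xi_{1+p}\le\Xi'+\Xi''$ as in Lemma 1. By Hölder's inequality, $\Xi'/R_1$ also has all moments of order less than $pc$. The variable $\Xi''$ is independent of $R_1$.

It follows that $\mathbb E\xi_1^\gamma<\infty$ in case (a), and $\mathbb E\xi_1^2<\infty$ in case (b) with $\alpha=2$. Since $\min\{1,x^2\}\le x^\gamma$ for $\gamma\le2$, (8) proves these two assertions.

In case (b) with $\alpha<2$, take $\gamma\in(\alpha,pc)$. By Lemma 1 and (10), for $r\ge1$,
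$$\mathbb P(\Xi''>rR_1)\le\mathfrak C\,\mathbb E\min\{1,\bar\nu(rR_1)\}\le\mathfrak C\,\bar\nu(r)\,\mathbb ER_1^{-\gamma}.$$
Also $\mathbb P(\Xi'>rR_1)\le\mathfrak Cr^{-\gamma}$. Hence $\mathbb P(\xi_1>r)\le\mathfrak C\bar\nu(r)$. Karamata's theorem then bounds the expectation in (8) by $\mathfrak C\bar\nu(1/\delta)$.

**Step 6: The case $\Sigma\neq0$.** The Brownian part of $Z_k$ has a covariance matrix $\Sigma_Z(\vartheta)$. It is continuously differentiable and, by (A4), positive definite. For $k=1,\dots,n$, represent this part as $\Sigma_Z^{1/2}\mathbf V_k$ with independent standard normal vectors $\mathbf V_k$.

Take $\mathcal U=\{1,\dots,n\}$, $r_k=R_k=1$, $J_k=\Sigma_Z^{1/2}$, and let $f$ be the standard normal density. Let $\Xi^0$ be computed from $L$ without its Brownian part on $(0,\infty)$, and let $\mathcal S$ be generated by this process. Step 3 applies unchanged, except that the right side of (7) gains the term $\mathfrak C\sum_{l=1}^k\rho^{k-l}|\mathbf V_l|$. This term is independent of $\mathcal S$ and has bounded moments. Steps 4 and 5 therefore hold with $\xi_j=\Xi^0_{j+p}$. $\square$

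### 6.2 Proofs of Section 4

*Proof of Proposition 1.* It suffices to show that $\max\{\sqrt n,M_n\}/b_n$ and its reciprocal are $O_P(1)$, and that $\|\widetilde\Phi_n-\Phi\|=O_P(1/b_n)$.

**The case $\alpha=2$.** As $\mathbb E\Xi_0^2<\infty$, we have $M_n=o_P(\sqrt n)$. So the first definition of $\widetilde\Phi_n$ applies with high probability.

The entries of $W_k\widetilde W_k^\top$ are continuous in $\vartheta$ and bounded by $\mathfrak C\Xi_k^2$. By the ergodic theorem in the space of continuous functions on $\Theta$, $\widehat{\operatorname{Cov}}(W,\widetilde W)$ converges uniformly to
$$\mathcal O\,(\Gamma C^\top,F\Gamma C^\top,\dots,F^{N-1}\Gamma C^\top).$$
This continuous limit has rank $N$ by Assumption B. Hence, with high probability,
$$\widetilde\Phi_n-\Phi=\widehat{\operatorname{Cov}}(U,\widetilde W)\,\widehat{\operatorname{Cov}}(W,\widetilde W)^+,$$
and the second factor is $O_P(1)$.

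The variable $U_k$ is independent of $(Z_l)_{l\le k-p}$. Therefore the products $(U_k-\mathbb EU_k)(\widetilde W_k-\mathbb E\widetilde W_k)^\top$ are centered, have bounded second moments, and are uncorrelated at lags $p$ and larger. The same holds for $U_k-\mathbb EU_k$. Thus $\widehat{\operatorname{Cov}}(U,\widetilde W)=O_P(n^{-1/2})$.

**The case $\alpha<2$.** Lemma 1 gives $\max_{k\le n}\Xi_k=O_P(b_n)$, and so $M_n=O_P(b_n)$. Let $\mathbf U$ and $\mathbf W$ be the matrices with columns $|Y_{k-p}|^2U_k$ and $|Y_{k-p}|^2W_k$. If $M_n>\sqrt n$ and $\mathbf W$ has rank $N$, then $\widetilde\Phi_n-\Phi=\mathbf U\mathbf W^+$.

Fix $\gamma\in(\alpha/2,\alpha)$ and $K>0$. On the event $\{\max_{k\le n}\Xi_k\le Kb_n\}$,
$$\|\mathbf U\|^\gamma\le\mathfrak C\sum_k\Xi_{k-p}^{2\gamma}\mathbf 1_{\{\Xi_{k-p}\le Kb_n\}}|U_k|^\gamma .$$
The variables $\Xi_{k-p}$ and $U_k$ are independent, and $\mathbb E|U_k|^\gamma\le\mathfrak C$. Since $2\gamma>\alpha$, Karamata's theorem bounds the expectation of the right side by $\mathfrak Cn(Kb_n)^{2\gamma}\bar\nu(Kb_n)=O(b_n^{2\gamma})$. Hence $\|\mathbf U\|=O_P(b_n^2)$.

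Next fix $\varepsilon>0$. Call a jump $x$ at time $k-u$ *large* if $|x|>\varepsilon b_n$, $u\in[0,1)$ and $N\le k\le n-p$. Its contributions to $Y_k$ and $W_{k+p}$ are $Ce^{Au}Bx$ and $\mathcal Oe^{Au}Bx$.

By the Mecke formula (Last and Penrose 2017, Theorem 4.1), deleting a given jump leaves a process with the original law. So the expected number of large jumps for which the remainder of $Y_k$ or $W_{k+p}$ exceeds $\sqrt{b_n}$ is at most
$$n\bar\nu(\varepsilon b_n)\,\mathbb P(\mathfrak C\Xi_0>\sqrt{b_n})\to0 .$$

By Lemma 2 with $\eta=1/4$, there is $\tau>0$, independent of $\varepsilon$, with the following property. For each unit vector $v$ and large $n$, the number of large jumps with
$$|Ce^{Au}Bx|>\tau|x|\quad\text{and}\quad|v^\top\mathcal Oe^{Au}Bx|>\tau|x|$$
is Poisson with mean at least $\varepsilon^{-\alpha}/3$. Apply this to a sufficiently fine finite net of the sphere, chosen independently of $\varepsilon$.

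With probability at least $1-\mathfrak C\exp(-\varepsilon^{-\alpha}/3)-o(1)$, every unit vector $v$ then has an index $k$ with $|Y_k|\ge\mathfrak c\varepsilon b_n$ and $|v^\top W_{k+p}|\ge\mathfrak c\varepsilon b_n$. On this event $M_n\ge\mathfrak c\varepsilon b_n>\sqrt n$, and the smallest singular value of $\mathbf W$ is at least $\mathfrak c(\varepsilon b_n)^3$. As $\varepsilon$ is arbitrary, $b_n/M_n=O_P(1)$ and $\|\mathbf U\mathbf W^+\|=O_P(1/b_n)$. $\square$

*Proof of Theorem 2.* By Proposition 1, with high probability $\Phi$ satisfies the constraint and $\|\widehat\Phi_n-\Phi\|\le2\varrho_n\le1$. This proves the first assertion.

Now let $\beta<m$, so that $\Sigma=0$, and let $0<t<1/\beta$. With $\gamma_0$ from Lemma 3, fix $\gamma\in(0,1)$ such that $\gamma\le\gamma_0$ and $\beta+\gamma<m$. Choose $s\in(t,1/\beta)$ and $c$ such that
$$\eta_0:=spc+\gamma(s-t)-1>0 .$$
If $a>0$, this is achieved with $c\in(0,a)$ close to $a$ and $s$ close to $1/\beta$. If $a=0$, take $c=0$ and $s$ large. Put $\varepsilon=n^{-s}$.

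**Step 1: The criterion is small at $\Phi$.** For $y\downarrow0$,
$$\int_{|x|\le y}|x|\,\nu(dx)\le\int_0^y\bar\nu(z)\,dz=O(y\log(1/y)).$$
So $L$ is a drift plus the sum of its jumps. Let $u_0$ be the contribution of the drift to $U_k$. Then $|U_k-u_0|$ is at most $\mathfrak C$ times the sum of the norms of the jumps in $(k-p,k]$.

Take $y=\varepsilon^{1+\eta}$ with $\eta>0$. With probability $e^{-p\bar\nu(y)}$, none of these jumps exceeds $y$. The norms of the jumps below $y$ are independent of this event, and their sum has mean $o(\varepsilon)$. For large $n$ we get
$$\mathbb P(|U_k-u_0|\le\varepsilon)\ge\tfrac12\,\varepsilon^{(1+\eta)(\beta+p\eta)} .$$
Since $s\beta<1$, this is at least $n^{-1+\eta_1}$ for some $\eta_1>0$ if $\eta$ is small. The $U_k$ in a residue class modulo $p$ are independent. Hence $Q_n(\Phi,u_0)\le\varepsilon$ with high probability.

**Step 2: Small residuals are rare away from $\Phi$.** Let $n^{-t}\le\|\Psi-\Phi\|\le1$, and let $J=\lceil\mathfrak C\log n\rceil$ with a sufficiently large constant. Let $\mathcal F_l$ be generated by $(Z_i)_{i\le l}$, and let $\varphi$ be the characteristic function of $Z_1$. By (2), the conditional characteristic function of $Y_k-\Psi W_k$ given $\mathcal F_{k-p-J}$ has modulus
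$$\prod_{j=0}^{p-1}\big|\varphi(G_j(\Psi)^\top z)\big|\ \prod_{j=0}^{J-1}\big|\varphi\big((F^j)^\top\mathcal O^\top(\Phi-\Psi)^\top z\big)\big|,\qquad z\in\mathbb R^m .$$

The identity block in $G_j(\Psi)$ gives $|G_j(\Psi)^\top z|\ge\mathfrak c|z|$. Moreover, $|\mathcal O^\top(\Phi-\Psi)^\top z|\ge\mathfrak cn^{-t}|e^\top z|$, where $e$ is a leading left singular vector of $\Phi-\Psi$. By Lemma 3, for $|z|\le1/\varepsilon$ the product is at most $\mathfrak C|z|^{-pc}(n^{-t}|e^\top z|)^{-\gamma}$.

Esseen's (1966) inequality states that a random vector $\xi$ in $\mathbb R^m$ satisfies
$$\sup_u\mathbb P(|\xi-u|\le3\varepsilon)\le\mathfrak C_m\varepsilon^m\int_{|z|\le1/\varepsilon}|\mathbb Ee^{iz^\top\xi}|\,dz .$$
Our bound is locally integrable because $\gamma<1$ and $pc+\gamma<m$. By homogeneity, for every $u$,
$$\mathbb P\big(|Y_k-\Psi W_k-u|\le3\varepsilon\ \big|\ \mathcal F_{k-p-J}\big)\le\mathfrak C\varepsilon^{pc+\gamma}n^{t\gamma}=\mathfrak Cn^{-1-\eta_0}.\tag{9}$$

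**Step 3: Uniformity.** Split the indices into residue classes modulo $p+J$. If $Q_n(\Psi,u)\le3\varepsilon$ and $n$ is large, some class contains at least $\ell=\lceil\log n\rceil$ residuals of norm at most $3\varepsilon$. Successive conditioning in (9) and a union bound over the $\ell$ indices give
$$\mathbb P(Q_n(\Psi,u)\le3\varepsilon)\le(p+J)\,(\mathfrak Cn^{-\eta_0})^{\ell}.$$
This is smaller than every power of $1/n$.

With high probability, all $|Y_k|$ and $|W_k|$ are at most $n^{2/\alpha}$. Then $Q_n(\Psi,u)\le\varepsilon$ forces $|u|\le\mathfrak Cn^{2/\alpha}$. Take a net of this set of $u$ with mesh $\varepsilon$, and a net of $\{n^{-t}\le\|\Psi-\Phi\|\le1\}$ with mesh $\varepsilon n^{-2/\alpha}$. Both have polynomial size, and passing to the nets changes $Q_n$ by at most $2\varepsilon$.

So, with high probability, $Q_n(\Psi,u)>\varepsilon$ for all such $\Psi$ and all $u$. By Step 1, $\|\widehat\Phi_n-\Phi\|<n^{-t}$ with high probability. As $t<1/\beta$ was arbitrary, the theorem follows. $\square$

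## 7 Auxiliary results

We keep $\Delta=1$ and Assumption A. For $\alpha<2$ we use Potter's bounds (Bingham et al. 1987, Theorem 1.5.6) in the following form. For $r\ge1$ and $\gamma>\alpha$,
$$\min\{1,\bar\nu(ry)\}\le\mathfrak Cy^{-\gamma}\bar\nu(r)\quad(0<y\le1),\qquad \bar\nu(ry)\le\mathfrak Cy^{-\alpha/2}\bar\nu(r)\quad(y\ge1).\tag{10}$$

**Lemma 1.** *Uniformly on $\Theta$,*
$$|Z_k|+\|\nabla_\vartheta Z_k\|\le\mathfrak C\Lambda_k,\qquad |X_k|+\|\nabla_\vartheta X_k\|\le\mathfrak C\Xi_k .$$
*Moreover, $\Xi_k\le\Xi'+\Xi''$, where $\Xi'$ has moments of all orders and $\Xi''$ depends only on the jumps larger than one. If $\alpha=2$, then $\mathbb E(\Xi'')^2<\infty$. If $\alpha<2$, then $\mathbb P(\Xi''>r)+\mathbb P(\Xi_k>r)\le\mathfrak C\bar\nu(r)$ for $r\ge1$.*

*Proof.* The first assertions follow from $X_k=\sum_{j\ge0}F^jZ_{k-j}$ and
$$Z_k=B(L(k)-L(k-1))+\int_{k-1}^kAe^{A(k-t)}B\,(L(t)-L(k-1))\,dt .$$
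Define $\Xi'$ like $\Xi_k$, but from $L$ without its jumps larger than one. The supremum of a Lévy process with bounded jumps over a unit interval has all moments, and hence so has $\Xi'$.

Let $\Lambda''_l$ be the sum of the norms of the removed jumps in $(l-1,l]$, and put $\Xi''=\sum_{j\ge0}\rho^j\Lambda''_{k-j}$. The case $\alpha=2$ is clear. Let $\alpha<2$, and let $\Pi$ be the Poisson number of terms in $\Lambda''_0$. If $\Lambda_0''>r$, one of these terms exceeds $r/\Pi$. So (10) with $\gamma=2$ gives $\mathbb P(\Lambda''_0>r)\le\mathfrak C\,\mathbb E\Pi^3\,\bar\nu(r)$. Using (10) again,
$$\mathbb P(\Xi''>r)\le\sum_{j\ge0}\mathbb P\big(\Lambda''_0>(1-\sqrt\rho)\rho^{-j/2}r\big)\le\mathfrak C\bar\nu(r).$$
The bound for $\Xi_k$ follows. $\square$

**Lemma 2.** *For every $\eta>0$ there is $\tau>0$ such that, for all $\vartheta\in\Theta$ and $w\ne0$,*
$$(\mathrm{Leb}\otimes\sigma_r)\big\{(u,y):u\in[0,1],\ |w^\top e^{Au}By|\le\tau|w|\big\}\le\eta .$$
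*This holds for all sufficiently small $r$ if $\Sigma=0$, and for all sufficiently large $r$ if $\alpha<2$, with thresholds independent of $\vartheta$ and $w$. The same is true with $Ae^{Au}$ in place of $e^{Au}$.*

*Proof.* Otherwise there are $\tau_j\to0$, $r_j\to0$ (respectively $r_j\to\infty$), $\vartheta_j\in\Theta$ and unit vectors $w_j$ that violate the bound. Along a subsequence, $\vartheta_j\to\vartheta$, $w_j\to w$ and $\sigma_{r_j}\to\sigma$ weakly.

By the portmanteau theorem, the closed set $\{|w^\top e^{Au}By|\le\tau\}$ has $\mathrm{Leb}\otimes\sigma$-measure at least $\eta$ for every $\tau>0$. Hence so has $\{w^\top e^{Au}By=0\}$. But by (A5), for $\sigma$-almost every $y$ the analytic function $u\mapsto w^\top e^{Au}By$ is not identically zero. This is a contradiction.

For the last assertion, replace $w$ by $A^\top w$ and use that $A^{-1}$ is bounded on $\Theta$. $\square$

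**Lemma 3.** *Let $\Sigma=0$, and let $\varphi$ be the characteristic function of $Z_1$.*

*(a) If $c=0$ or $0<c<a$, then $|\varphi(w)|\le\mathfrak C|w|^{-c}$.*

*(b) There are $\gamma_0,\mathfrak C_1>0$ such that, for $0<\gamma\le\gamma_0$ and $J\ge\mathfrak C_1\log(2+|w|)$,*
$$\prod_{j=0}^{J-1}|\varphi((F^j)^\top w)|\le\mathfrak C|w|^{-\gamma}.$$

*Proof.* Fix $\eta\in(0,1/4)$ and take $\tau$ from Lemma 2. For $w,x\neq0$, put $\psi(u)=w^\top e^{Au}Bx/(|w||x|)$ and $E_x=\{u\in[0,1]:|\psi'(u)|>\tau\}$.

The derivative $\psi''$ is uniformly bounded. We can therefore split $[0,1]$ into a fixed number of intervals such that $|\psi'|\ge\tau/2$ on each interval that meets $E_x$. Integration by parts on these intervals gives
$$\int_0^1(1-\cos(\lambda\psi(u)))\,du\ge\mathrm{Leb}(E_x)-\mathfrak C_\tau/\lambda,\qquad\lambda>0 .$$
Put $K=\mathfrak C_\tau/\eta$. Integrating over $|x|>K/|w|$ and using Lemma 2, we obtain for large $|w|$
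$$-\log|\varphi(w)|=\int\!\!\int_0^1\big(1-\cos(w^\top e^{Au}Bx)\big)\,du\,\nu(dx)\ge(1-2\eta)\,\bar\nu(K/|w|).$$
Since $\eta$ is arbitrary, this proves (a).

As $\nu\ne0$, it also shows that $|\varphi(w)|\le q_0<1$ for $|w|\ge K_0$, with constants $q_0,K_0$. There is $\lambda_0\in(0,1)$ with $|(F^j)^\top w|\ge\lambda_0^j|w|$ on $\Theta$. Hence at least $\log(|w|/K_0)/\log(1/\lambda_0)$ factors in (b) are bounded by $q_0$, and the others are bounded by one. This gives (b) with $\gamma_0=\log q_0/\log\lambda_0$. $\square$
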